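\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\avI}{\langle\mathcal{I}\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\rcl}{\rho_{\mathrm{cl}}}

\begin{document}

\title{Average mutual information beyond two qubits: sharp bounds for separable states and an application to entanglement detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giorda and Allegra quantified the correlations of a two-qubit state by averaging the classical mutual information of local observables over all measurement directions. They found that classical states maximize this average among states with maximally mixed marginals and fixed purity up to $1/2$. We show that classical states remain extremal in much greater generality when the constraint on purity is replaced by separability. For any number of parties of any dimensions, we bound the average over all fully separable states with maximally mixed marginals. The bound is attained exactly when each local dimension divides the next, and then only by one classical state up to local unitaries. For any number of qubits, together with one system of arbitrary dimension, we remove the assumption on the marginals altogether. For a qubit and an arbitrary partner the optimal constant is $\ln2+\pi^2/16-5/4$. The bounds certify entanglement in mixed states, including a state that no criterion based on global and local spectra detects. We also complete the original two-qubit problem by finding the maximizers at every purity, both for the average information and for the figures of merit of remote state preparation.
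\end{abstract}

\maketitle

\section{Introduction}

How much do distant observers learn about each other's outcomes when each of them chooses a measurement basis at random? Giorda and Allegra \cite{GA} proposed the answer, the average mutual information $\avI$, as a measure of the correlations available in a state. They studied two-qubit states with maximally mixed marginals (MMMS). At fixed purity they found that isotropic states minimize $\avI$, and that up to purity $1/2$ the classical states maximize it. For higher purities they located the maximizers only on the boundary of the set of states. They suggested extending the analysis to qudits and to many qubits.

Related quantities appear in several places. For a pure bipartite state $\avI$ is the subentropy of Jozsa, Robb and Wootters \cite{JRW}, which is also an excess of Wehrl entropy \cite{MZ}. The Wehrl mutual information of bosonic modes witnesses the entanglement of pure states \cite{FHM}. Recently the Shannon entropy and mutual information of randomized Pauli measurements were used for the same purpose, again for pure states \cite{RME}. For mixed states, the established criteria from randomized measurements use polynomial moments of the outcome probabilities \cite{Tran,Imai}. Classical states are also known to maximize the \emph{quantum} mutual information among separable two-qubit states \cite{Weis}, but that fact does not order states by what random measurements extract from them.

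To use $\avI$ as a criterion for mixed states one needs its maximum over separable states. To our knowledge this was known only for two-qubit MMMS, where it follows from Ref.~\cite{GA}. The general problem has two difficulties: $i)$ a separable state can contain any number of non-orthogonal product vectors, and $ii)$ $\avI$ is not convex once the marginals may vary.

We solve the problem in two settings. For MMMS we treat any number of parties of any dimensions, and the bound is sharp whenever the dimensions divide one another, in particular when they are equal. For qubits we treat any number of parties with arbitrary marginals, and one party may have any dimension. In both cases we determine all the states that attain the bound. The first result rests on the observation that the marginal conditions of a separable state are exactly the hypotheses of the geometric Brascamp--Lieb inequality. The second rests on a rearrangement inequality for pairs of bits.

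Section \ref{sec:sep} introduces the notation and states these two results. Section \ref{sec:purity} returns to fixed purity. There we settle the range left open in Ref.~\cite{GA}, treat remote state preparation (RSP), and show that the fixed-purity statement itself does not extend. Section \ref{sec:concl} lists what remains open. The proofs are in the appendices.

\section{Average correlations of separable states}\label{sec:sep}

\subsection{Notation}

Let $N\ge2$ parties of finite dimensions $d_j\ge2$ share a state $\rho$ with marginals $\rho_j$. We call $\rho$ an MMMS if $\rho_j=\Id/d_j$ for all $j$. It is fully separable if it is a finite mixture
\begin{equation}
\rho=\sum_k p_k\,\pr{a_k^1}\otimes\cdots\otimes\pr{a_k^N},\quad p_k>0,
\label{eq:sep}
\end{equation}
with unit vectors $a_k^j$. Party $j$ measures in an orthonormal basis and obtains the outcome $S_j$. The total correlation of the outcomes is
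\[
\mathcal I=\sum_jH(S_j)-H(S_1,\dots,S_N),
\]
and $\avI$ is its average over independent Haar-random bases. For two qubits this is the measure of Ref.~\cite{GA}. We use natural logarithms and write $\E$ for expectations.

Let $Y_j$ be the basis ray found by party $j$. With respect to independent uniform unit vectors $\psi_j$, the rays have joint density
\[
w=d_1\cdots d_N\,\langle\psi_1\cdots\psi_N|\rho|\psi_1\cdots\psi_N\rangle
\]
and marginal densities $w_j=d_j\langle\psi_j|\rho_j|\psi_j\rangle$. Every vector of a Haar-random basis is uniform, so
\begin{equation}
\avI=\E\,w\ln w-\sum_j\E\,w_j\ln w_j .
\label{eq:w}
\end{equation}
Thus $\avI$ is the total correlation of $Y_1,\dots,Y_N$.

A Gaussian form is also useful. Let $z_j\in\mathbb C^{d_j}$ be independent standard complex Gaussian vectors, with $\E\pr{z_j}=\Id$, and put
\[
q=\langle z_1\cdots z_N|\rho|z_1\cdots z_N\rangle,\qquad q_j=\langle z_j|\rho_j|z_j\rangle .
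\]
The variables $r_j=|z_j|^2/d_j$ have mean one and are independent of the directions $\psi_j$. Since $q=w\prod_jr_j$ and $q_j=w_jr_j$, their contributions cancel in
\begin{equation}
\avI=\E\,q\ln q-\sum_j\E\,q_j\ln q_j .
\label{eq:q}
\end{equation}
In particular, $\avI$ does not change when a local space is embedded in a larger one. For $\rho_j=\Id/d$ the term $\E\,q_j\ln q_j$ equals
\[
\eta(d)=\sum_{m=1}^d\frac1m-\gamma-\ln d ,
\]
where $\gamma$ is Euler's constant. Finally, for $|x|\le1$ we write
\begin{align*}
f(x)&=\tfrac12\big[(1+x)\ln(1+x)+(1-x)\ln(1-x)\big]\\
&=\sum_{h\ge1}\frac{x^{2h}}{2h(2h-1)},\\
g_1(x)&=\int_0^1f(xy)\,dy=\sum_{h\ge1}\frac{x^{2h}}{2h(2h-1)(2h+1)} .
\end{align*}

\subsection{States with maximally mixed marginals}

In this subsection we order the parties so that $d_1\le\dots\le d_N$. Set $\Phi_{N+1}(s)=s$ and, for $j=N,\dots,1$ and $s\ge0$,
\begin{equation}
\Phi_j(s)=-d_j\ln\int_0^\infty e^{-x-\Phi_{j+1}(sx)/d_j}\,dx .
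\label{eq:rec}
\end{equation}
These functions define the constant
\begin{equation}
C(d_1,\dots,d_N)=\int_0^\infty\frac{e^{-\Phi_1(s)}-e^{-s}}{s^2}\,ds-\sum_j\eta(d_j).
\label{eq:C}
\end{equation}
When each $d_j$ divides $d_{j+1}$, the classical state
\begin{equation}
\rcl=\frac1{d_N}\sum_{i=0}^{d_N-1}\bigotimes_{j=1}^N\pr{i\bmod d_j}
\label{eq:cl}
\end{equation}
is an MMMS. For equal dimensions it describes one uniform symbol known to all parties.

\begin{prop}\label{p:mmms}
Every fully separable MMMS satisfies
\begin{equation}
\E\,e^{-sq}\le e^{-\Phi_1(s)}\quad\text{for all }s\ge0,
\label{eq:lap}
\end{equation}
and
\begin{equation}
\avI\le C(d_1,\dots,d_N).
\label{eq:main}
\end{equation}
Equality holds in (\ref{eq:main}) if and only if each $d_j$ divides $d_{j+1}$ and $\rho$ equals $\rcl$ up to local unitaries.
\end{prop}

Appendix A contains the proof. For two parties of dimension $d$ the recursion gives
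\[
e^{-\Phi_1(s)}=\Big(\int_0^\infty\frac{e^{-x}\,dx}{1+sx/d}\Big)^{d}.
\]
Divisibility of alphabet sizes also plays a role in the maximization of classical total correlation \cite{AyKnauf}.

The proof of (\ref{eq:lap}) uses only the inequalities $d_j\rho_j\le\Id$. It therefore applies to every fully separable state if $d_j$ is replaced in (\ref{eq:rec}) by the inverse of the largest eigenvalue of $\rho_j$. Inequality (\ref{eq:main}) then holds with $\eta(d_j)$ replaced by $\E\,q_j\ln q_j$. We make no claim that this extension is sharp for general marginals.

\subsection{Qubits with arbitrary marginals}

For qubits no information about the marginals is needed.

\begin{prop}\label{p:qubit}
Let parties $2,\dots,N$ be qubits, and let party $1$ have any dimension. Every fully separable state satisfies
\begin{equation}
\avI\le C(2,\dots,2),
\label{eq:qubit}
\end{equation}
with $N$ arguments on the right. Equality holds if and only if, up to local unitaries,
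\begin{equation}
\rho=\tfrac12\big(\pr{0\cdots0}+\pr{1\cdots1}\big).
\label{eq:ghz}
\end{equation}
\end{prop}

The proof is in Appendix B. For $N=2$, the qubit state (\ref{eq:ghz}) has $w=1+xy$, with $x,y$ independent and uniform on $[-1,1]$. Summing by partial fractions gives
\begin{align}
C(2,2)&=\sum_{h\ge1}\frac1{2h(2h-1)(2h+1)^2}\nonumber\\
&=\ln2+\frac{\pi^2}{16}-\frac54=0.05999\ldots
\label{eq:C22}
\end{align}
Any larger value certifies that a qubit is entangled with its partner, whatever the dimension of the partner and whatever the marginals. A Bell state gives $g_1(1)=\ln2-\frac12=0.193\ldots$

\subsection{Entanglement detection and the role of the hypotheses}

Because the bound is attained, arbitrarily weak coherence can violate it. Take equal dimensions $d$ and a state
\[
\rho=\sum_{i,l}\alpha_{il}\,|i\cdots i\rangle\langle l\cdots l|,\qquad\alpha_{ii}=1/d,
\]
with some $\alpha_{il}\ne0$ for $i\neq l$. This is an MMMS, and averaging it over diagonal unitaries of one party gives $\rcl$. On MMMS the quantity $\avI=\E\,w\ln w$ is invariant under local unitaries. It is strictly convex there, since $w$ determines $\rho$. Hence every such state violates (\ref{eq:main}).

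The hypotheses of the two propositions cannot simply be dropped. In Appendix D we prove
\begin{equation}
C(3,3)>0.0625,\qquad C(d,d)<\frac{d-1}{(d+1)^2}.
\label{eq:est}
\end{equation}
By the first inequality, Proposition \ref{p:qubit} fails if two parties are allowed to be qutrits. By the second, $C(d,d)<C(2,2)$ for $d\ge14$. In these dimensions a shared classical bit, embedded in $\mathbb C^d\otimes\mathbb C^d$, exceeds the bound for MMMS. So Proposition \ref{p:mmms} does need an assumption on the marginals.

\section{Purity, symmetry and remote state preparation}\label{sec:purity}

\subsection{Two-qubit MMMS at every purity}

Up to local unitaries a two-qubit MMMS is $\frac14(\Id+\sum_ic_i\,\sigma_i\otimes\sigma_i)$. Its purity is $(1+\kappa^2)/4$, where $\kappa=|\vec c\,|\le\sqrt3$. For a unit vector $\hat n$ put $R=\sum_ic_i^2n_i^2$. The average information, the RSP figure of merit and the RSP gain of Ref.~\cite{GA} are, in our units,
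\begin{align*}
\avI&=\E\,g_1(\sqrt R),\\
\langle\mathcal F\rangle&=\ln2-\E\ln(1+\sqrt R),\\
\langle\mathcal G\rangle&=\E\,f(\sqrt R),
\end{align*}
with $\hat n$ uniform on the sphere. A smaller $\langle\mathcal F\rangle$ means a better preparation.

\begin{prop}\label{p:purity}
The functions $\avI$, $\langle\mathcal F\rangle$ and $\langle\mathcal G\rangle$ are strictly Schur-convex in $(c_1^2,c_2^2,c_3^2)$. At fixed $\kappa$, each is minimal when $c_1^2=c_2^2=c_3^2$. Each is maximal at $\vec c=(\kappa,0,0)$ if $\kappa\le1$, and at
\[
\vec c=(1,\tau,-\tau),\qquad\tau=\sqrt{(\kappa^2-1)/2},
\]
if $\kappa\ge1$. The extremizers are unique up to permutations and signs of the $c_i$.
\end{prop}

The minimizers, and the maximizers for $\kappa\le1$, were found in Propositions 1 and 6 of Ref.~\cite{GA}. The Schur ordering and the maximizers for $\kappa>1$ are added here, and Appendix C proves all the statements together. The new maximizers are mixtures of two Bell states. Among MMMS of their purity they carry the most average information, and yet they are the worst resource for RSP.

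\subsection{Why separability replaces purity}

One might try to generalize Ref.~\cite{GA} while keeping purity as the constraint. The next two examples show that this fails. Their details are in Appendix D.

\subsubsection{Example: biased marginals}

Consider the two-qubit states
\begin{equation}
\tfrac14\big[\Id+a(\sigma_z\otimes\Id+\Id\otimes\sigma_z)-\tfrac45\,\sigma_z\otimes\sigma_z\big].
\label{eq:ex1}
\end{equation}
For all sufficiently small $a\ne0$ their purity is below $1/2$, and their $\avI$ exceeds that of every MMMS of the same purity. The assumption on the marginals is therefore essential at fixed purity, although Proposition \ref{p:qubit} does without it.

\subsubsection{Example: two four-level systems}

Let each of two parties hold two qubits. Let the first qubits be in a Bell state and the second qubits be maximally mixed:
\begin{equation}
\rho=\pr{\mathrm{Bell}}_{A_1B_1}\otimes\tfrac14\Id_{A_2B_2}.
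\label{eq:ex2}
\end{equation}
This MMMS has four nonzero eigenvalues, all equal to $1/4$, as does $\rcl$ for $d_1=d_2=4$. Nevertheless
\begin{equation}
\avI>0.063>C(4,4).
\label{eq:gap}
\end{equation}
So $\rcl$ is not the maximizer at its own purity.

The example also shows that Proposition \ref{p:mmms} detects entanglement that is invisible in the global and local spectra. It is missed by the purity criterion, by the R\'enyi entropy criteria and by the majorization criterion \cite{NK}. The state does have a negative partial transpose, and we do not claim to detect bound entanglement.

\section{Conclusions}\label{sec:concl}

The extremality of classical states found by Giorda and Allegra extends to many parties and to higher dimensions as a statement about separable states. For qubits it also extends to arbitrary marginals. The resulting thresholds are optimal and have unique maximizers up to local unitaries. They turn the average mutual information into an entanglement criterion for mixed states. For two-qubit MMMS, the extremal problem at fixed purity is now solved over the whole range.

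Two cases remain open. If the local dimensions do not form a divisor chain, the bound (\ref{eq:main}) holds strictly, and we do not know the exact maximum. If at least two parties have dimension three or more and the marginals are unconstrained, we have upper bounds that depend on the marginals, but not the optimal constant.

\section*{Appendix A}

We use the geometric Brascamp--Lieb inequality \cite{BL,Ball,Barthe} in Gaussian form. The heat-flow argument below is that of Refs.~\cite{CLL,BCCT}, and equality cases are classified in Refs.~\cite{CLL,Vald}. We include the argument to obtain the particular equality condition that we need. Here $\zeta$ is a standard complex Gaussian variable, $z$ is a standard Gaussian vector in $\mathbb C^d$, and $\Delta$ is the real Laplacian.

\begin{lem}\label{l:BL}
Let finitely many unit vectors $a_k\in\mathbb C^d$ and weights $\lambda_k>0$ satisfy $\sum_k\lambda_k\pr{a_k}\le\Id$. Let $\varphi_k:\mathbb C\to(0,1]$ be of class $C^2$. Then
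\begin{equation}
\E\prod_k\varphi_k(\langle a_k|z\rangle)^{\lambda_k}\le\prod_k\big(\E\,\varphi_k(\zeta)\big)^{\lambda_k}.
\label{eq:BL}
\end{equation}
If equality holds and $\langle a_k|a_l\rangle\neq0$, then for all $x\in\mathbb C^d$
\begin{equation}
(\Delta\ln\varphi_k)(\langle a_k|x\rangle)=(\Delta\ln\varphi_l)(\langle a_l|x\rangle).
\label{eq:BLeq}
\end{equation}
\end{lem}

\begin{proof}
For $0\le t\le1$ put
\begin{align*}
h_k(t,\xi)&=\ln\E\,\varphi_k(\xi+\sqrt{1-t}\,\zeta),\\
G(t,x)&=\exp\sum_k\lambda_kh_k(t,\langle a_k|x\rangle).
\end{align*}
For $t<1$ we have $\partial_th_k=-\frac14(\Delta h_k+|\nabla h_k|^2)$. Regard $v_k=\nabla h_k(t,\langle a_k|x\rangle)$ as a complex number, so that $v=\nabla\ln G=\sum_k\lambda_kv_ka_k$. Then
\begin{align*}
(\partial_t+\tfrac14\Delta)G&=\tfrac14G\Big(|v|^2-\sum_k\lambda_k|v_k|^2\Big)\\
&\le-\tfrac14G\sum_k\lambda_k\big|v_k-\langle a_k|v\rangle\big|^2 .
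\end{align*}
The last step follows by expanding the square and using $\sum_k\lambda_k|\langle a_k|v\rangle|^2\le|v|^2$.

Let $B_t$ be Brownian motion in $\mathbb C^d$ with generator $\Delta/4$, started at zero. By It\^o's formula $G(t,B_t)$ is a local supermartingale. It is bounded and continuous on $[0,1]$, so it is a supermartingale. Comparing $t=1$ with $t=0$ gives (\ref{eq:BL}).

In the case of equality the drift vanishes almost surely. It is continuous, and $B_t$ has a positive density, so $v_k=\langle a_k|v\rangle$ for all $k$, all $x$ and all $0<t<1$. Let $\Pi_k$ be the real-linear map $x\mapsto\langle a_k|x\rangle$. Let $\mathsf H$ be the real Hessian of $\ln G$ at $x$, and $\mathsf H_k$ that of $h_k$ at $\Pi_kx$. Differentiating the identity gives $\Pi_k\mathsf H=\mathsf H_k\Pi_k$. Since Hessians are symmetric,
\[
\mathsf H_k\Pi_k\Pi_l^T=\Pi_k\mathsf H\,\Pi_l^T=\Pi_k\Pi_l^T\mathsf H_l .
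\]
The map $\Pi_k\Pi_l^T$ is multiplication by $\langle a_k|a_l\rangle$. If this number is nonzero, $\mathsf H_k$ and $\mathsf H_l$ are similar and have the same trace. As $t\to1$, the heat flow of a bounded $C^2$ function converges locally in $C^2$, which gives (\ref{eq:BLeq}).
\end{proof}

\textit{Proof of Proposition \ref{p:mmms}.} We first record some properties of the recursion. Each $\Phi_j$ is $C^2$ on $[0,\infty)$, with $\Phi_j(0)=0$, $\Phi_j'(0)=1$, $0\le\Phi_j'\le1$ and bounded $\Phi_j''$. This follows by downward induction from
\begin{align*}
\Phi_j'(s)&=\E_s[X\Phi_{j+1}'(sX)],\\
\Phi_j''(s)&=\E_s[X^2\Phi_{j+1}''(sX)]-\frac{\mathrm{Var}_s[X\Phi_{j+1}'(sX)]}{d_j}.
\end{align*}
Here $X$ has density proportional to the integrand of (\ref{eq:rec}). That density is the exponential density times a nonincreasing factor, so $\E_sX\le1$ and $\E_sX^2\le2$. At $s=0$ we find $\Phi_j''(0)=2\Phi_{j+1}''(0)-1/d_j$. Hence $\Phi_j''(0)<0$ for $j\le N$.

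\emph{The inequality.} Take a decomposition (\ref{eq:sep}) and $s>0$. For $1\le j\le N+1$ define
\[
s_{kj}=s\prod_{i<j}|\langle a_k^i|z_i\rangle|^2,\qquad
\Lambda_j=\E\,e^{-\sum_kp_k\Phi_j(s_{kj})}.
\]
Then $\Lambda_{N+1}=\E\,e^{-sq}$ and $\Lambda_1=e^{-\Phi_1(s)}$. For $j\le N$, condition on $z_1,\dots,z_{j-1}$ and apply Lemma \ref{l:BL} to $z_j$, with
\[
\lambda_k=d_jp_k,\qquad\varphi_k(\xi)=e^{-\Phi_{j+1}(s_{kj}|\xi|^2)/d_j}.
\]
The hypothesis holds because $\sum_k\lambda_k\pr{a_k^j}=d_j\rho_j$. Since $|\zeta|^2$ is exponentially distributed, (\ref{eq:rec}) gives $(\E\,\varphi_k(\zeta))^{\lambda_k}=e^{-p_k\Phi_j(s_{kj})}$. Thus $\Lambda_{j+1}\le\Lambda_j$, which proves (\ref{eq:lap}).

For $x\ge0$ we have
\[
x\ln x-x+1=\int_0^\infty\frac{e^{-sx}-e^{-s}+s(x-1)e^{-s}}{s^2}\,ds .
\]
Indeed, both sides vanish to first order at $x=1$ and have second derivative $1/x$. The integrand is nonnegative and $\E\,q=1$, so Tonelli's theorem gives
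\begin{equation}
\E\,q\ln q=\int_0^\infty\frac{\E\,e^{-sq}-e^{-s}}{s^2}\,ds .
\label{eq:int}
\end{equation}
Equations (\ref{eq:q}), (\ref{eq:lap}) and (\ref{eq:int}) prove (\ref{eq:main}). The integral in (\ref{eq:C}) converges because $\Phi_1\ge0$ and $\Phi_1(s)=s+O(s^2)$.

\emph{Attainment.} For $\rcl$ take $a_k^j=|k\bmod d_j\rangle$. By divisibility, $s_{kj}$ depends only on $k\bmod d_j$. The terms in each residue class have total exponent one, and different classes involve independent coordinates of $z_j$. Every application of (\ref{eq:BL}) is therefore an equality.

\emph{Uniqueness.} Suppose equality holds in (\ref{eq:main}). By continuity it holds in (\ref{eq:lap}) for every $s$. Fix $s>0$. Each application of Lemma \ref{l:BL} is then an equality for almost all values of the conditioning variables. For our functions,
\[
\Delta\ln\varphi_k(\xi)=-\frac{4s_{kj}}{d_j}\,\Theta(s_{kj}|\xi|^2),\quad
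\Theta(u)=\big(u\,\Phi_{j+1}'(u)\big)' .
\]
We have $\Theta(0)=1$. If $j<N$, then $\Theta$ is not constant, because $\Phi_{j+1}$ is not linear.

Let $\langle a_k^j|a_l^j\rangle\ne0$. Equation (\ref{eq:BLeq}) at $x=0$ gives $s_{kj}=s_{lj}$, almost everywhere and hence identically in $z_1,\dots,z_{j-1}$. Comparing the zeros of the two products shows:

$i)$ $a_k^i$ and $a_l^i$ are parallel for every $i<j$.

If $a_k^j$ and $a_l^j$ are not parallel, the two arguments in (\ref{eq:BLeq}) can be varied independently. Since $s_{kj}>0$ almost surely, this would make $\Theta$ constant. Therefore:

$ii)$ if $j<N$, then $a_k^j$ and $a_l^j$ are parallel.

By $ii)$, for $j<N$ the vectors $a_k^j$ belong, up to phases, to one orthonormal basis. Each basis vector has total weight $1/d_j$. By $i)$, the basis vector of party $j$ determines those of all earlier parties. Counting weights shows that each basis vector of party $j-1$ corresponds to exactly $d_j/d_{j-1}$ basis vectors of party $j$.

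For the last party, group the terms of $\sum_kp_k\pr{a_k^N}=\Id/d_N$ according to the basis vector of party $N-1$. By $i)$ the groups have orthogonal supports, and each has trace $1/d_{N-1}$. Each group therefore sums to $1/d_N$ times a projector of rank $d_N/d_{N-1}$. Thus the dimensions form a divisor chain, and a choice of local bases turns $\rho$ into (\ref{eq:cl}).\hfill$\square$

\section*{Appendix B}

We begin with an inequality for two bits. Let $V$ be a symmetric random variable with $0<|V|<1$ almost surely, and put $g(x)=\E f(xV)$.

\begin{lem}\label{l:bits}
Let $S,J\in\{\pm1\}$ have any joint law, and put $\bar u=\E S$, $\delta=\E J$ and $c=\E(SJ)$. Then
\begin{equation}
\E\,g\big(\E[J|S]\big)-g(\delta)\le\E\,g\big(\E[S|J]\big).
\label{eq:bits}
\end{equation}
Equality implies $\bar u=0$ and $\delta c=0$.
\end{lem}

\begin{proof}
For $\alpha,\xi\ge0$ write $m=\alpha+\xi$ and $r=(\alpha-\xi)/m$. Define $\hat g(\alpha,\xi)=m\,g(r)$, with $\hat g(0,0)=0$. This function is symmetric and continuous. In the open quadrant,
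\[
\partial_\alpha\partial_\xi\hat g=-\frac{\omega(r)}m,
\]
where
\[
\omega(r)=(1-r^2)g''(r)=\E\,\frac{V^2(1-r^2)}{1-V^2r^2}.
\]
On $(-1,1)$ the function $\omega$ is positive, bounded, even and strictly decreasing in $|r|$.

The joint probabilities are $P_{sj}=\frac14(1+s\bar u+j\delta+sjc)$. Put $D=\E\,g(\E[J|S])-\E\,g(\E[S|J])$. We must show that $D\le g(\delta)$. By the definition of $\hat g$,
\begin{align*}
D={}&\hat g(P_{++},P_{+-})+\hat g(P_{--},P_{-+})\\
&-\hat g(P_{++},P_{-+})-\hat g(P_{--},P_{+-})\\
={}&-\int_{P_{--}}^{P_{++}}d\alpha\int_{P_{-+}}^{P_{+-}}d\xi\;\frac{\omega(r)}m .
\end{align*}
The oriented sides of the rectangle of integration are $(\bar u+\delta)/2$ and $(\bar u-\delta)/2$. Its center is $(1+c,1-c)/4$.

If $|\delta|\le|\bar u|$, then $D\le0\le g(\delta)$. Equality requires $\delta=0$ and a rectangle of zero area, hence also $\bar u=0$.

If $|\delta|>|\bar u|$, then $D$ is the integral of $\omega(r)/m$ over the unoriented rectangle. Slice it along the lines of constant $m$, where $|m-\frac12|\le|\delta|/2$. The slice at $m$ has length, measured in $\alpha$,
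\[
\ell=\min\Big\{\frac{|\delta|-|\bar u|}2,\ \ell_0\Big\},\qquad
\ell_0=\frac{|\delta|}2-\Big|m-\frac12\Big|\le m .
\]
It corresponds to an interval $I_m$ of values of $r$, of length $2\ell/m$. Among intervals of a given length, the centered one maximizes the integral of $\omega$. Hence
\[
D=\frac12\int dm\int_{I_m}\omega(r)\,dr\le\frac12\int dm\int_{-\ell_0/m}^{\ell_0/m}\omega(r)\,dr .
\]
The right side is the value of $D$ for $\bar u=c=0$ and the same $\delta$. In that case $\E[J|S]=\delta$ and $\E[S|J]=0$, so this value is $g(\delta)$.

If $\bar u\ne0$, then $\ell<\ell_0$ near $m=\frac12$. If $\bar u=0$ and $c\ne0$, the intervals are centered at $c/(2m)\neq0$. In both cases the inequality is strict.
\end{proof}

We will apply the lemma to a particular $V$. Let $y_1,\dots,y_n$ be independent and uniform on $[-1,1]$, and define $W$ and $V$ by
\[
\prod_{i=1}^n(1\pm y_i)=W(1\pm V).
\]
Then $W$ is a probability density. Under this density $V$ is symmetric and $0<|V|<1$ almost surely. Let $g_n$ be the corresponding function $g$. For $n=1$ this agrees with the earlier definition.

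\begin{lem}\label{l:one}
Consider a fully separable state of one qubit and $n$ further parties of any dimensions. Let $Y_0$ be the ray found on the qubit, and let $Y=(Y_1,\dots,Y_n)$ be the other rays. Then
\begin{equation}
I(Y_0:Y)\le\int_0^1g_n(u)\,du .
\label{eq:one}
\end{equation}
The state (\ref{eq:ghz}) of $n+1$ parties gives equality. For $n=1$ it is the only state that does so, up to local unitaries.
\end{lem}

\begin{proof}
Let $K$ be the random index in a decomposition into pure product states. In the $k$th term, let $\vec a_k$ be the Bloch vector of the qubit and $b_k^1,\dots,b_k^n$ the other vectors. Fix a direction $\hat n$ for the measurement of the qubit, with outcome $S=\pm1$. Put $u_k=\hat n\cdot\vec a_k=\E[S|K=k]$ and $\bar u=\sum_kp_ku_k$. We claim that
\begin{equation}
I(S:Y)\le\sum_kp_k\,g_n(u_k).
\label{eq:point}
\end{equation}

\emph{Reduction to two terms.} Reduction to binary inputs is a familiar device for data-processing constants \cite{OP}. Here we split the law of $K$ into laws on at most two points, all having the same mean $\bar u$. For each pair with $u_k>\bar u>u_l$, take the law on $\{k,l\}$ with that mean. Give it the weight
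\[
\frac{p_kp_l(u_k-u_l)}{\sum_ip_i(u_i-\bar u)_+}.
\]
For each $k$ with $u_k=\bar u$, take the point mass at $k$, with weight $p_k$. These laws mix to $(p_k)$. Let $T$ label the component. Since $\E[S|T]=\bar u$, the bit $S$ is independent of $T$. Therefore
\begin{equation}
I(S:Y)\le I(S:Y,T)=I(S:Y|T).
\label{eq:T}
\end{equation}
One-point components contribute zero to the right side.

\emph{Reduction to orthogonal vectors.} Fix a component $\{k,l\}$, and write $J=+1$ for $k$ and $J=-1$ for $l$. For party $i$, let $w_\pm$ be the densities of $Y_i$ given $J=\pm1$. For $\alpha,\beta>0$, the operator $\alpha\pr{b_k^i}-\beta\pr{b_l^i}$ has eigenvalues $\alpha'\ge0$ and $-\beta'\le0$, and is otherwise zero. They satisfy $\alpha'-\beta'=\alpha-\beta$ and $\alpha'+\beta'\le\alpha+\beta$. Passing to Gaussian vectors, with independent unit exponentials $X$ and $X'$, we get
\begin{align*}
\E(\alpha w_+-\beta w_-)_+&=\E(\alpha'X-\beta'X')_+\\
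&=\frac{\alpha'^2}{\alpha'+\beta'}\le\frac{\alpha^2}{\alpha+\beta},
\end{align*}
where $0/0$ is read as zero. The inequality holds because $\alpha^2/(\alpha+\beta)$ does not decrease when both arguments are increased by the same amount.

The last expression is the value for the densities $1\pm y_i$ of a variable $y_i\in[-1,1]$. Blackwell's theorem for pairs of distributions \cite{Blackwell} states that such an inequality, for all $\alpha$ and $\beta$, implies that one Markov kernel maps the dominating pair to the dominated pair. So $Y_i$ can be generated from $y_i$ without access to $J$. The parties are independent given $J$, and thus replacing $Y$ by $y=(y_1,\dots,y_n)$ cannot decrease the mutual information with $S$.

Given $S$, the density of $y$ is $W(1+\E[J|S]\,V)$. Its unconditional density is $W(1+\delta V)$. Within the component we therefore have
\[
I(S:y)=\E\,g_n(\E[J|S])-g_n(\delta)\le\E\,g_n(u_K),
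\]
by Lemma \ref{l:bits}. Averaging over $T$ proves (\ref{eq:point}).

Now average over $\hat n$. The left side of (\ref{eq:point}) becomes $I(Y_0:Y)$. Each $u_k$ is uniform on $[-1,1]$, because $\vec a_k$ is a unit vector. This proves (\ref{eq:one}). For the state (\ref{eq:ghz}) we have $I(S:Y)=g_n(n_z)$, so equality holds.

\emph{Equality for $n=1$.} Suppose equality holds in (\ref{eq:one}). By continuity it holds in (\ref{eq:point}) for every $\hat n$. It then holds in (\ref{eq:T}) and in every component. A one-point component requires $g_1(\bar u)=0$, and a two-point component is subject to Lemma \ref{l:bits}. Either way $\bar u=0$. In a two-point component we then have $c>0$, so $\delta=0$ and $u_k=-u_l$.

If $\vec a_k\ne\vec a_l$, the directions with $u_k>0>u_l$ form a nonempty open set. Hence $\vec a_k=-\vec a_l$. The Bloch vectors thus take two opposite values, say $\pm\hat z$, each with total weight $1/2$.

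Choose $\hat n=\hat z$, so that $S=J$ is uniform in every component. The component $\{k,l\}$ has mutual information $g_1(1)-g_1(|\langle b_k^1|b_l^1\rangle|)$. This must equal $g_1(1)$, so $b_k^1\perp b_l^1$.

Finally, equality in (\ref{eq:T}) means that $I(S:T|Y)=0$. The posterior odds $|\langle\psi|b_k^1\rangle|^2/|\langle\psi|b_l^1\rangle|^2$ are then independent of the component, for almost every $\psi$. All vectors $b_k^1$ that accompany the same Bloch vector are therefore parallel. This is the state (\ref{eq:ghz}).
\end{proof}

\textit{Proof of Proposition \ref{p:qubit}.} By (\ref{eq:w}) and the chain rule,
\[
\avI=\sum_{j=2}^NI(Y_j:Y_1,\dots,Y_{j-1}).
\]
In each term party $j$ is a qubit, and the reduced state of the first $j$ parties is fully separable. By Lemma \ref{l:one}, the state (\ref{eq:ghz}) maximizes all the terms at once. Its value does not depend on $d_1$, by (\ref{eq:q}), and equals $C(2,\dots,2)$ by Proposition \ref{p:mmms}.

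For any maximizer every term is maximal, in every ordering of the qubits. So the reduced state of parties $1$ and $j$ has the two-party form (\ref{eq:ghz}) for each $j\ge2$. The support of that state contains exactly two product rays, and each $a_k^1\otimes a_k^j$ in (\ref{eq:sep}) must be one of them. Thus $a_k^1$ takes two orthogonal values of equal weight, and it determines all the other vectors $a_k^j$, which also form orthogonal pairs. This gives (\ref{eq:ghz}).\hfill$\square$

\section*{Appendix C}

\textit{Proof of Proposition \ref{p:purity}.} The functions $g_1(\sqrt R)$ and $f(\sqrt R)$ are strictly convex in $R$, by their power series. The function $-\ln(1+\sqrt R)$ is strictly convex as well. Moreover, $R$ is linear in $(c_1^2,c_2^2,c_3^2)$, and distinct triples give distinct values for almost every $\hat n$. The three averages are thus symmetric and strictly convex in the triple, and hence strictly Schur-convex.

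Every nonnegative triple with sum $\kappa^2$ majorizes the constant triple and is majorized by $(\kappa^2,0,0)$. The constant triple is realized by $\vec c=-\kappa(1,1,1)/\sqrt3$. The other is realized when $\kappa\le1$.

Now let $\kappa\ge1$, and let $t_1\ge t_2\ge t_3$ be the numbers $|c_i|$. The eigenvalues of the state are $\frac14(1+\sum_i\epsilon_ic_i)$, with signs satisfying $\epsilon_1\epsilon_2\epsilon_3=-1$. Their positivity gives $t_1+t_2\le1+t_3$, and in particular $t_1\le1$. Consequently
\[
t_1^2-t_3^2=(t_1-t_3)(t_1+t_3)\le(1-t_2)(1+t_2).
\]
This says that $\kappa^2\le1+2t_3^2$, that is, $t_3^2\ge\tau^2$. Together with $t_1^2\le1$, it shows that $(1,\tau^2,\tau^2)$ majorizes every admissible triple. The vector $(1,\tau,-\tau)$ is admissible, with eigenvalues $0$, $0$ and $(1\pm\tau)/2$. Strict Schur-convexity gives uniqueness.\hfill$\square$

\section*{Appendix D}

\textit{Estimates of $C(d,d)$.} For $\rcl$ with two parties of dimension $d$, we have $w=d\,\vec x\cdot\vec y$, where $\vec x$ and $\vec y$ are independent and uniform on the probability simplex. The multinomial theorem and the Dirichlet integral give
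\[
\E\,w^n=d^n\,n!\,\Big[\frac{(d-1)!}{(n+d-1)!}\Big]^2\nu_n ,
\]
where $\nu_n$ is the coefficient of $t^n$ in $(\sum_{m\ge0}m!\,t^m)^d$. In particular $\E\,w^2=1+(d-1)/(d+1)^2$. Jensen's inequality gives $\E\,w\ln w\le\ln\E\,w^2$, which proves the second part of (\ref{eq:est}).

For $d=3$ the coefficients $\nu_1,\dots,\nu_5$ are $3,9,31,126,606$. The central moments of $w$ of orders two to five are then $\frac18,\frac1{50},\frac3{50},\frac8{245}$. The sixth derivative of $x\ln x$ is positive, so its fifth-order Taylor polynomial at $1$ is a lower bound. Hence
\[
C(3,3)\ge\frac1{16}-\frac1{300}+\frac1{200}-\frac2{1225}>0.0625 .
\]

For $d=4$ the coefficients $\nu_1,\dots,\nu_6$ are $4$, $14$, $52$, $217$, $1040$, $5768$. With $r=3w/4$, the values of $\E[w\,r^n]$ for $n=1,\dots,5$ are
\[
\frac{21}{25},\quad\frac{39}{50},\quad\frac{279}{350},\quad\frac{351}{392},\quad\frac{309}{280}.
\]
The sixth derivative of the logarithm is negative, so
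\[
\ln r\le-\tfrac{137}{60}+5r-5r^2+\tfrac{10}3r^3-\tfrac54r^4+\tfrac15r^5 .
\]
Multiplying by $w$ and averaging gives
\[
C(4,4)<\ln\tfrac43-0.2247<0.063 .
\]

\textit{The state (\ref{eq:ex2}).} The reduced state of one qubit of a uniform vector in $\mathbb C^2\otimes\mathbb C^2$ is uniform in the Bloch ball \cite{Hall}. Thus $w$ has the law of $1+\vec u\cdot\vec v$, with $\vec u$ and $\vec v$ independent and uniform in the ball. Since $\E|\vec u|^{2h}=3/(2h+3)$,
\[
\avI=\sum_{h\ge1}\frac{9}{2h(2h-1)(2h+1)(2h+3)^2}.
\]
The first two terms already give $\frac3{50}+\frac3{980}>0.063$. This proves (\ref{eq:gap}).

\textit{The states (\ref{eq:ex1}).} Put $t=4/5$. The state is positive for $|a|\le1/10$, and its purity is $(1+t^2+2a^2)/4$. By Proposition \ref{p:purity}, for small $a$ the largest value for an MMMS of that purity is $M(\sqrt{t^2+2a^2})$, where
\[
M(t)=\sum_{h\ge1}\frac{t^{2h}}{2h(2h-1)(2h+1)^2}.
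\]
The coefficient of $a^2$ in this value is at most
\[
\sum_{h\ge1}\frac1{(2h-1)(2h+1)^2}=\frac34-\frac{\pi^2}{16}<0.134 .
\]
For the state itself $w=1+a(x+y)-txy$, with $x,y$ independent and uniform on $[-1,1]$. Equation (\ref{eq:w}) gives
\[
\avI=M(t)+a^2\Big[\frac12\,\E\frac{(x+y)^2}{1-txy}-\frac13\Big]+O(a^4).
\]
The bracket is a power series in $t$ with nonnegative coefficients. Its first terms are $t/9+t^2/15+t^3/25>0.15$. The state therefore exceeds the MMMS maximum for all small $a\ne0$.

\end{document}
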